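\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigprop}[bigthm]{Proposition}
\newtheorem{bigcor}[bigthm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb RP}
\newcommand{\KO}{\widetilde{KO}}

\begin{document}
\title{Poincar\'e duality and focal submanifolds of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In the metastable range, we classify up to isotopy the simply connected
submanifolds of a sphere whose complements satisfy Poincar\'e duality.
This gives a partial solution of Ge's problem of classifying the
isoparametric foliations of spheres with arbitrary metrics, in every
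dimension $\ge 64$.
\end{abstract}
\maketitle

\section{Introduction}
Let $S^n$ carry an arbitrary Riemannian metric. An {\it isoparametric
foliation} of $S^n$ is a singular Riemannian foliation of codimension one
whose regular leaves have constant mean curvature. It has two singular
leaves, and $S^n$ is the union of their normal disk bundles. Conversely, by
Qian and Tang~\cite{QT}, every decomposition of $S^n$ into two linear disk
bundles of rank $\ge 2$ over closed manifolds comes from such a foliation.
Ge~\cite[Problem~6]{Ge2} asked for a classification on homotopy spheres,
and for $n\ne4$ reduced it to the standard sphere~\cite[Thm.~1.1]{Ge1}:

\medskip
{\noindent\bf Question 1 (Ge).} {\it What are the isoparametric foliations
of $S^n$?}
\medskip

A regular leaf bounds a tubular neighborhood of either singular leaf. So to
know the regular leaves up to isotopy, it is enough to know the embedded
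singular leaf of smaller dimension. Write $\phi(m)$ for the number of
integers $0<i\le m$ with $i\equiv 0,1,2,4 \pmod 8$.

\begin{ex}\label{clifford}
Suppose $2^{\phi(m-1)}$ divides $l$, and $l>m+1$. Ferus, Karcher and
M\"unzner~\cite{FKM} use Clifford modules to construct isoparametric
foliations of the round $S^{2l-1}$. One singular leaf is an
$S^{l-1}$-bundle over $S^m$. When $m=1$, the other is the Stiefel manifold
$V_2(\R^l)\subset S^{2l-1}$.
\end{ex}

Question 1 has a homotopy theoretic counterpart. Let $F^d$ be a closed,
connected, simply connected smooth manifold, $d\ge2$. Call a smooth embedding
$F\subset S^n$ of codimension $\ge3$ {\it focal} if its complement has the
homotopy type of a Poincar\'e complex. By Spivak~\cite{Spivak}, $S^n$ is then
the double mapping cylinder of two spherical fibrations, which is the setting
of Grove and Halperin~\cite{GH}. A simply connected singular leaf of
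codimension $\ge3$ is focal, since its complement retracts by deformation to
the other singular leaf.

\medskip
{\noindent\bf Question 2.} {\it Which manifolds have focal embeddings in
$S^n$, and how many do they have?}
\medskip

We answer Question 2 in the metastable range. If $F$ has the integral homology
of $S^m\times S^{l-1}$, with $m<l-1$, restrict its stable tangent bundle to a
generator of $\pi_m(F)\cong\Z$. Put $\epsilon(F)=0$ if the resulting element of
$\KO(S^m)$ is divisible by two, and $\epsilon(F)=1$ if it is not. Let $G$ be
the space of stable self homotopy equivalences of spheres.

\begin{bigthm}\label{main}
Let $2n\ge 3d+4$. Then $F^d$ has a focal embedding in $S^n$ if and only if one
of the following holds.
\begin{enumerate}
\item $F$ is a homotopy sphere.
\item $n=2l-1$, the integral homology of $F$ is that of $S^m\times S^{l-1}$
for some $m\ge2$, and
$$
l\equiv \epsilon(F)\,2^{\phi(m-1)} \pmod{2^{\phi(m)}} .
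$$
\end{enumerate}
In case $(1)$ the embedding is unique up to isotopy. In case $(2)$ the isotopy
classes of focal embeddings are in bijection with the finite group
$[\RP^m,G]$.
\end{bigthm}

In case (2) the dimension hypothesis reads $l\ge 3m+3$. Note that the unstable
attaching maps of $F$ play no role. For instance, if $2^{\phi(m)}$ divides $l$,
then every smooth $S^m$-bundle over $S^{l-1}$ has focal embeddings, and all of
them have the same number.

Earlier work on such decompositions determines their homology and their
dimensions. The homology is due to M\"unzner~\cite{Munzner} and to Grove and
Halperin~\cite{GH}. That $2^{\phi(m-1)}$ must divide $l$ is a theorem of
Stolz~\cite{Stolz} (see also Fang~\cite{Fang}), which is not restricted to our
range. The topology of the Clifford examples is studied in~\cite{Wang,QTY}.
For the product $F=S^m\times S^{l-1}$, the set of all embeddings is known from
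the classification of knotted tori~\cite{Skopenkov}.

Returning to Question 1, we show that for a large class of manifolds every
focal embedding is geometric.

\begin{bigthm}\label{linear}
Let $F$ be as in Theorem~\ref{main}$(2)$. Suppose $F$ is homotopy equivalent to
a closed smooth manifold whose $(l-1)$-dimensional homology is generated by an
embedded sphere. Then every focal embedding of $F$ in $S^{2l-1}$ is a singular
leaf of an isoparametric foliation, for some metric. The other singular leaf
can be taken to be an $S^{l-m-1}$-bundle over $S^{l-1}$.
\end{bigthm}

For these $F$, then, the embeddings as a singular leaf are classified by
$[\RP^m,G]$. The hypothesis holds for $S^{l-1}$-bundles over $S^m$, as in
Example~\ref{clifford}, and for $S^m$-bundles over $S^{l-1}$ with a section.
Some hypothesis is necessary:

\begin{bigprop}\label{thom}
Let $F$ be as in Theorem~\ref{main}$(2)$. If $F$ is a singular leaf in
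$S^{2l-1}$, then $F$ minus a point has the homotopy type of the Thom space of
an $m$-plane bundle over $S^{l-m-1}$.
\end{bigprop}

For example, the $S^2$-bundle over $S^{11}$ given by a nonzero element of
$\pi_{10}(SO(3))$ has eight focal embeddings in $S^{23}$, and none of them is
a singular leaf.

In high dimensions the smaller singular leaf is always in the metastable
range. Treating the non simply connected case separately, we obtain

\begin{bigcor}\label{list}
Let $M$ be a regular leaf of an isoparametric foliation of $S^n$, $n\ge64$.
Then some diffeomorphism of $S^n$ takes $M$ to the boundary of a tubular
neighborhood of
\begin{enumerate}
\item a point, or a homotopy sphere of dimension $<n/2$, or
\item the Stiefel manifold $V_2(\R^l)\subset S^{2l-1}$, or
\item one of the focal embeddings classified in Theorem~\ref{main}$(2)$.
\end{enumerate}
Everything in $(1)$ and $(2)$ occurs, and so does everything in $(3)$ which
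satisfies the hypothesis of Theorem~\ref{linear}.
\end{bigcor}

This falls short of a full answer to Question 1 in two respects, besides the
bound on $n$. We do not close the gap between Theorem~\ref{linear} and
Proposition~\ref{thom}. Also, we classify embedded leaves rather than whole
foliations; for the latter equivalence relation see~\cite{Ge1,KLR}.

In \S\ref{exterior} we show that the Gauss map of an embedding decides whether
its complement satisfies Poincar\'e duality. In \S\ref{deleted} we classify
the possible Gauss maps and prove Theorem~\ref{main}. Theorem~\ref{linear} and
Proposition~\ref{thom} are proved in \S\ref{disk}, and Corollary~\ref{list} in
\S\ref{high}.

\section{Poincar\'e duality and the Gauss map}\label{exterior}

Manifolds and embeddings are smooth, and coefficients are integral unless
indicated. A simply connected finite complex is a Poincar\'e complex of
dimension $e$ if cap product with some class in $H_e$ gives isomorphisms
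$H^j\cong H_{e-j}$ for all $j$.

Let $F^d\subset S^n$ be closed and simply connected, with $d\ge 2$ and
$2n\ge3d+4$. Put $q=n-d-1$, so that the dimension hypothesis becomes
\begin{equation}\label{range}
d\le 2q-2 .
\end{equation}
The {\it exterior} $W$ is the complement of an open tubular neighborhood of
$F$. Its boundary is an $S^q$-bundle $\pi\colon M\to F$. Both $M$ and $W$ are
simply connected. The first lemma is a special case of the calculations
of~\cite{Munzner,GH}; in our range the proof is short.

\begin{lem}\label{homology}
Suppose $F\subset S^n$ is focal and $F$ is not a homotopy sphere. Then
$n=2l-1$ and $F$ has the homology of $S^m\times S^{l-1}$, where $m\ge2$ and
$l=m+q+1\ge3m+3$.
\end{lem}

\begin{proof}
Let $W$ have formal dimension $e$, and put $m=n-1-e$. By Alexander duality, the
first nonzero reduced homology group of $F$ is $H_m(F)\cong\Z$. Hence
$2\le m<d$. For $m<i\le d$, Alexander and Poincar\'e duality give
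$$
H_i(F)\cong H^{n-1-i}(W)\cong H_{i-m}(W)\cong H^{n-1-i+m}(F)
\cong H_{i-m-q}(F).
$$
In particular, the only nonzero groups below degree $m+q$ are $H_0$ and $H_m$.
Taking $i=d$ shows that $H_{d-m-q}(F)\ne0$. Since $d-m-q<q$ by~\eqref{range},
we have $d=m+q$ or $d=2m+q$.

If $d=m+q$, then the homology of $F$ lies in degrees $0$, $m$ and $d$. Duality
forces $m=q$, contradicting~\eqref{range}. So $d=2m+q$, and the homology is
$\Z$ in degrees $0,m,m+q,d$ and zero otherwise. Finally $n=d+q+1=2l-1$,
and~\eqref{range} says that $l\ge3m+3$.
\end{proof}

For the rest of this section, let $F\subset\R^n\subset S^n$ be any embedding,
with $F$ and $n$ as in the conclusion of Lemma~\ref{homology}. Choose generators
$a\in H^m(F)$ and $b\in H^{l-1}(F)$. Then $ab$ generates $H^d(F)$. By Alexander
duality, the reduced cohomology of $W$ is $\Z$ in degrees $q$, $l-1$ and
$q+l-1$, and zero otherwise. Choose generators $u\in H^q(W)$ and
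$v\in H^{l-1}(W)$. We use the same letters for the pullbacks of these classes
to $M$.

The class $u$ restricts to a generator on the fiber of $\pi$. So $H^*(M)$ is
free over $H^*(F)$ on $1$ and $u$. On the other hand, the Mayer-Vietoris
sequence gives
\begin{equation}\label{mv}
H^j(F)\oplus H^j(W)\cong H^j(M),\qquad 0<j<n-1 .
\end{equation}
Thus $\{b,ua\}$ and $\{b,v\}$ are both bases of $H^{l-1}(M)$. Changing the sign
of $v$ if necessary, we have
\begin{equation}\label{mu}
v=ua+\mu b\in H^{l-1}(M)
\end{equation}
for some integer $\mu$.

\begin{lem}\label{criterion}
The embedding is focal if and only if $\mu=\pm1$.
\end{lem}

\begin{proof}
$W$ is a Poincar\'e complex if and only if $uv$ generates $H^{q+l-1}(W)$.
By~\eqref{mv} this group maps isomorphically to $H^{q+l-1}(M)$, which is
generated by $ub$. Since $l-1<2q<q+l-1$, we have $u^2=0$. Hence $uv=\mu\,ub$ on
$M$.
\end{proof}

The {\it Gauss map} of the embedding is
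$$
g\colon F\times F-\Delta\to S^{n-1},\qquad g(x,y)=\frac{y-x}{|y-x|}.
$$
Let $\iota\in H^{n-1}(S^{n-1})$ be a generator. Note that $n-1=2l-2$ is also the
degree of $b\times b$.

\begin{prop}\label{gauss}
If $g^*\iota$ is the restriction of $k(b\times b)$, then $\mu=\pm k$.
\end{prop}

\begin{proof}
The formula for $g$ also defines a map $F\times(\R^n-F)\to S^{n-1}$, and slant
product with the pullback of $\iota$ is Alexander duality. Let $h$ be the
restriction of this map to $F\times M$. Then the K\"unneth component of
$h^*\iota$ in $H^{l-1}(F)\otimes H^{l-1}(M)$ is $\pm b\times v$.

Let $U\subset F\times M$ consist of the pairs $(x,y)$ with $x\ne\pi(y)$.
Sliding $y$ to $\pi(y)$ along its normal ray gives a homotopy from $h|_U$ to
$g\circ(1\times\pi)$. Therefore $h^*\iota-k(b\times b)$ vanishes on $U$.

The complement of $U$ is the graph of $\pi$, a copy of $M$ of codimension $d$.
By the Thom isomorphism, $H^{n-1}(F\times M,U)\cong H^q(M)$, which is generated
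by $u$. So $h^*\iota-k(b\times b)$ is a multiple of
$(1\times\pi)^*\delta\cdot(1\times u)$, where
$$
\delta=\pm1\times ab\pm a\times b\pm b\times a\pm ab\times1
$$
is the diagonal class of $F$. Comparing components in
$H^{l-1}(F)\otimes H^{l-1}(M)$, we find that $\pm v-kb$ is a multiple of $ua$.
Now use~\eqref{mu}.
\end{proof}

\section{Deleted products}\label{deleted}

We rely on two theorems of Haefliger. Let $F^d$ be a closed manifold.

\begin{thm}[Haefliger \cite{Haefliger2,Haefliger1}]\label{haefliger}
\
\begin{enumerate}
\item If $2n\ge3d+4$, the Gauss map gives a bijection from isotopy classes of
embeddings $F\to\R^n$ to equivariant homotopy classes of maps
$F\times F-\Delta\to S^{n-1}$. Here $\Z/2$ switches the factors of the source
and acts antipodally on the target.
\item If $2n\ge3d+3$, every $(2d-n+1)$-connected map from $F$ to an
$n$-manifold is homotopic to an embedding.
\end{enumerate}
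\end{thm}

In codimension $\ge2$, general position shows that $\R^n$ and $S^n$ give the
same isotopy classes.

Remove from $F\times F$ a small invariant open tubular neighborhood of the
diagonal, and let $Q$ be the quotient by $\Z/2$. This is a compact
$2d$-manifold. Let $L$ be the line bundle associated with its double cover.
Up to homotopy, equivariant maps $F\times F-\Delta\to S^{n-1}$ are the same as
sections of the sphere bundle $S(nL)$ over $Q$. By a {\it local system} we
will mean one on $Q$ which is constant on the double cover.

Now let $F$ be any closed simply connected manifold with the homology of
$S^m\times S^{l-1}$, where $m\ge2$ and $l\ge3m+3$, and let $n=2l-1$. No
embedding is assumed. Choose an embedded sphere $S=S^m\subset F$ generating
$H_m(F)$. Its normal bundle $\beta$ has rank $l-1$, and its dual cohomology
class is $\pm b$. Let $P\subset Q$ be the part of $Q$ lying in
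$(S\times S)/(\Z/2)$. For a suitable choice of the neighborhood of the
diagonal, $P$ is a neat submanifold of codimension $2l-2$. It retracts by
deformation to the space $\RP^m$ of pairs $\{x,-x\}$. Let $T$ be a closed
tubular neighborhood of $P$, and $Q'$ the closure of $Q-T$.

The next lemma confines the whole problem to $T$. That embedding obstructions
are dual to low dimensional homology classes of $(F\times F,\Delta)$ is a
familiar principle; compare Dax~\cite{Dax}.

\begin{lem}\label{vanishing}
$H^j(Q';\mathcal A)=0$ for $j\ge l+2m$ and every local system $\mathcal A$.
\end{lem}

\begin{proof}
By Lefschetz duality and excision,
$$
H^j(Q';\mathcal A)\cong H_{2d-j}(Q,\partial Q\cup T;\mathcal A'),
$$
where $\mathcal A'$ is $\mathcal A$ twisted by the orientation system. The
double cover of the pair on the right has the homology of
$(F\times F,\Delta\cup S\times S)$. Both $H_i(F\times F,S\times S)$ and
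$H_i(\Delta\cup S\times S,S\times S)\cong H_i(F,S)$ vanish for $i\le l-2$. So
the double cover has no homology in degrees $\le l-2$. Its chain complex is a
finite complex of free $\Z[\Z/2]$-modules, and hence the same vanishing holds
with coefficients in $\mathcal A'$. Since $2d=2l+2m-2$, the inequality
$2d-j\le l-2$ is equivalent to $j\ge l+2m$.
\end{proof}

\begin{lem}\label{thin}
There is an equivariant map $g_0\colon F\times F-\Delta\to S^{n-1}$ with image
in the equator. In particular $g_0^*\iota=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{vanishing} and obstruction theory, $(l+2m)L$ has a nowhere zero
section over $Q'$. Since $T\simeq\RP^m$, the bundle $(m+1)L$ has a nowhere zero
section over $T$. Extend both to $Q$, allowing zeros. Together they form a
nowhere zero section of $(l+3m+1)L$. But $l+3m+1\le2l-2=n-1$.
\end{proof}

Let $\theta$ be the normal bundle of $P$ in $Q$. Let $\omega$ be the orthogonal
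complement of $g_0$ in $nL$, restricted to $P$. Both have rank $2l-2$. Write
$S^\theta$ and $S^\omega$ for their fiberwise one point compactifications. The
double cover of $P$ is simply connected, and we orient both bundles there. A
fiberwise map $S^\theta\to S^\omega$ then has an integer {\it degree}.

\begin{prop}\label{embeddings}
The isotopy classes of embeddings of $F$ in $S^{2l-1}$ are in bijection with
the homotopy classes of fiberwise based maps $S^\theta\to S^\omega$ over
$\RP^m$. An embedding is focal if and only if the corresponding map has degree
$\pm1$.
\end{prop}

\begin{proof}
For $X\subset Q$, let $\Gamma(X)$ be the space of sections of $S(nL)$ over $X$.
By Theorem~\ref{haefliger}(1), the isotopy classes form the set
$\pi_0\Gamma(Q)$. The fiber of $S(nL)$ is $S^{2l-2}$, and by
Lemma~\ref{vanishing} the cohomology of $Q'$ vanishes in degrees $\ge2l-3$. By
obstruction theory, $\Gamma(Q')$ is connected and simply connected. Therefore
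$\pi_0\Gamma(Q)$ is the set of components of the fiber of the restriction
$\Gamma(Q)\to\Gamma(Q')$ over $g_0$.

This fiber consists of the sections over the disk bundle $T=D(\theta)$ which
agree with $g_0$ on $S(\theta)$. As a bundle with section, $(S(nL),g_0)$ over
$T$ is isomorphic to the pullback of $(S^\omega,\infty)$ from $P$. So the fiber
is the space of fiberwise based maps $S^\theta\to S^\omega$ over $P$.
Restricting to $\RP^m$ gives the bijection.

Suppose $g$ agrees with $g_0$ on $Q'$ and corresponds to a map of degree $k$.
On the double cover, the difference class of $g$ and $g_0$ is $\pm k$ times the
Thom class of $\theta$. The image of the Thom class in absolute cohomology is
the restriction of the class dual to $S\times S\subset F\times F$, namely
$\pm b\times b$. Hence
$$
g^*\iota=g^*\iota-g_0^*\iota=\pm k(b\times b).
$$
The second statement follows from Proposition~\ref{gauss} and
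Lemma~\ref{criterion}.
\end{proof}

Adams showed that $\KO(\RP^m)$ is cyclic of order $2^{\phi(m)}$, generated by
$L-1$~\cite[Thm.~7.4]{Adams1}. He also showed that no nonzero element of this
group is stably fiber homotopy trivial~\cite[Ex.~6.3]{Adams2}.

\begin{lem}\label{ko}
In $\KO(\RP^m)$ we have
$\omega-\theta=\bigl(l-\epsilon(F)2^{\phi(m-1)}\bigr)(L-1)$.
\end{lem}

\begin{proof}
The fiber of $\theta$ at $\{x,-x\}$ is $\beta_x\oplus\beta_{-x}$. So
$\theta=p_*\beta$ is the direct image under the covering $p\colon S^m\to\RP^m$.
Write $\beta=(l-1)+\tilde\beta$. Then $\tilde\beta\in\KO(S^m)$ is the
restriction of the stable tangent bundle of $F$.

We have $p_*1=1+L$. We may represent $\tilde\beta$ by a class supported in a
small disk, which $p$ embeds. Thus $p_*\tilde\beta=c^*\tilde\beta$, where
$c\colon\RP^m\to S^m$ collapses onto the top cell. Since $\omega=(2l-1)L-1$, it
follows that
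$$
\omega-\theta=l(L-1)-c^*\tilde\beta .
$$
The image of $c^*$ is the kernel of restriction to $\RP^{m-1}$. This kernel is
generated by $2^{\phi(m-1)}(L-1)$ and has order at most two. As $\KO(S^m)$ is
cyclic, we get $c^*\tilde\beta=\epsilon(F)2^{\phi(m-1)}(L-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F$ be a homotopy sphere. Then $H_i(F\times F,\Delta)=0$ for $i<d$. As in
Lemma~\ref{vanishing}, it follows that $H^j(Q;\mathcal A)=0$ for $j>d$. Since
$d<n-1$, the bundle $S(nL)$ has exactly one homotopy class of sections. So $F$
has exactly one embedding. Its exterior is simply connected with the homology
of $S^q$, so the embedding is focal.

By Lemma~\ref{homology}, it remains to consider $n=2l-1$ and $F$ with the
homology of $S^m\times S^{l-1}$, where $l\ge3m+3$. By
Proposition~\ref{embeddings}, the focal embeddings correspond to the homotopy
classes of based fiber homotopy equivalences $S^\theta\to S^\omega$ over
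$\RP^m$. The fiber dimension $2l-2$ is at least $m+2$, so by the Freudenthal
theorem these classes are stable. By Lemma~\ref{ko} and the results of Adams,
an equivalence exists if and only if the congruence in (2) holds. If one
exists, the group of stable self equivalences of $S^\omega$ acts freely and
transitively on the set of them. This group is $[\RP^m,G]$.
\end{proof}

The order of $[\RP^m,G]$ is twice that of the reduced stable cohomotopy group
$\tilde\pi^0(\RP^m)$. For $m=2$ the latter is an extension of $\pi_1^s$ by
$\pi_2^s$, so $[\RP^2,G]$ has order eight.

\section{Proof of Theorem~\ref{linear} and Proposition~\ref{thom}}\label{disk}

We need a standard consequence of the $h$-cobordism theorem~\cite{Smale}. In
the infinite cyclic case one uses the $s$-cobordism theorem and
$\operatorname{Wh}(\Z)=0$.

\begin{lem}\label{tube}
Let $V$ be a compact manifold of dimension $\ge6$ with connected boundary.
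Assume $\pi_1(\partial V)\to\pi_1(V)$ is an isomorphism of trivial or infinite
cyclic groups. Let $N$ be a closed submanifold of the interior, of codimension
$\ge3$, whose inclusion is a homotopy equivalence. Then $V$ is a tubular
neighborhood of $N$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{linear}]
Let $F\subset S^n$ be focal, with tubular neighborhood $V$. Let $F'\to F$ be a
homotopy equivalence from a closed manifold. By Theorem~\ref{haefliger}(2) it
is homotopic to an embedding in the interior of $V$. By Lemma~\ref{tube}, $V$ is
a tubular neighborhood of $F'$ as well, so $F$ and $F'$ have the same exterior
$W$. Our aim is to show that $W$ is a disk bundle. We may therefore assume that
$F$ itself contains a sphere $A=S^{l-1}$ generating $H_{l-1}(F)$.

Let $N=\pi^{-1}(A)\subset M$. This is an $S^q$-bundle over $A$, and the
restrictions of $1,u,b,ub$ form a basis of its cohomology. The class $a$
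vanishes on $A$. By~\eqref{mu}, the basis $1,u,v,uv$ of $H^*(W)$ restricts to
$1,u,\mu b,\mu ub$. Since $\mu=\pm1$, the inclusion $N\to W$ is a homotopy
equivalence.

Push $N$ into the interior of $W$. Its codimension is $m+1\ge3$, so $W$ is a
linear disk bundle over $N$ by Lemma~\ref{tube}. Thus $S^n$ is a union of disk
bundles over $F$ and $N$, and~\cite{QT} provides the metric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{thom}]
By hypothesis $W$ is the disk bundle of a vector bundle $\xi$ over the other
singular leaf $N$. Now $N\simeq W$ is $(q-1)$-connected of dimension $q+l-1$,
so $\xi$ has rank $m+1$. Let $E\to S^q$ be the pullback of $M=S(\xi)$ along a
generator of $\pi_q(N)$, and let $f$ be the composite $E\to M\to F$.

The fiber $S^m$ of $S(\xi)$ generates $H_m(M)\cong H_m(F)$. So the restriction
of $f$ to the fiber is $(l-2)$-connected. As $q\le l-3$, it induces
isomorphisms on $\pi_{q-1}$ and $\pi_q$. The first of these shows that $E$ has
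a section. The second allows us to choose the section so that its composite
with $f$ is nullhomotopic. The section splits the pullback of $\xi$ as
$\zeta\oplus1$, and collapsing it in $E$ gives the Thom space of $\zeta$. Hence
$f$ factors up to homotopy through this Thom space.

On $E$ the class $v$ vanishes, because it comes from $S^q$. The class $ua$
generates $H^{l-1}(E)$. By~\eqref{mu}, so does $f^*b$. The map from the Thom
space to $F$ is therefore a homology isomorphism in degrees $<d$. The Thom
space has dimension $l-1<d$, so the map can be made to miss a point. It is
then a homotopy equivalence to the complement of that point.
\end{proof}

When $m=2$ the bundle $\zeta$ is trivial, so a punctured singular leaf has the
homotopy type of $S^2\vee S^{l-1}$. Let $F$ be the $S^2$-bundle over $S^{11}$
given by a nonzero element $\alpha$ of
$\pi_{10}(SO(3))\cong\pi_{10}(S^2)\cong\Z/15$~\cite{Toda}. Here $l=12$ and
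$\epsilon(F)=0$, so $F$ has eight focal embeddings in $S^{23}$. But $F$ minus a
point has the homotopy type of $S^2\cup_\alpha D^{11}$, whose tenth homotopy
group is a proper quotient of $\Z/15$. So $F$ is not a singular leaf.

\section{Proof of Corollary~\ref{list}}\label{high}

Let the singular leaves be $F$ and $N$, of codimensions $q+1$ and $m+1$, with
$1\le m\le q$. The possible dimensions in a decomposition of a sphere into two
disk bundles are known~\cite{Munzner,GH,Stolz,Fang}:
\begin{itemize}
\item $2(n-1)=\gamma(m+q)$, with $\gamma\in\{1,2,3,4,6\}$;
\item if $\gamma=3$ or $6$, then $n\le25$;
\item if $\gamma=4$, then either $(m,q)$ is $(2,2)$ or $(4,5)$, or
$2^{\phi(m-1)}$ divides $l=m+q+1$.
\end{itemize}
Let $n\ge64$. If $\gamma=1$, then $F$ is a point. If $\gamma=2$, then $F$ has
dimension $m<n/2$. It is either a circle, or simply connected and hence a
homotopy sphere by Lemma~\ref{homology}.

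Suppose $\gamma=4$, so that $n=2l-1$ and $l\ge33$. Then $l\ge3m+3$. This is
clear for $m\le10$, and for $m\ge11$ we have $2^{\phi(m-1)}\ge3m+3$. If $m\ge2$,
then $F\simeq S^n-N$ is simply connected and focal. Its lowest reduced homology
is in degree $m<d$, so we are in case (2) of Theorem~\ref{main}. The remaining
case is the following.

\begin{prop}
If $\gamma=4$ and $m=1$, then a diffeomorphism of $S^{2l-1}$ takes $M$ to the
boundary of a tubular neighborhood of $V_2(\R^l)$.
\end{prop}

\begin{proof}
Here $q=l-2$ and $\dim F=l$. The exterior $W$ of $F$ is a $2$-disk bundle over
$N$, and is $(q-1)$-connected by general position. Hence $W=N\times D^2$ and
$M=N\times S^1$. The bundle $S^q\to M\to F$ shows that $\pi_1(F)\cong\Z$, that
$\pi_i(F)=0$ for $1<i<q$, and that all $\pi_i(F)$ are finitely generated. By
Browder and Levine~\cite{BL}, a closed manifold of dimension $\ge6$ with
infinite cyclic fundamental group and finitely generated homotopy groups fibers
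over the circle with connected fiber. The fiber of $F$ is an $(l-3)$-connected
closed $(l-1)$-manifold, so it is a homotopy sphere. Thus $F$ is homotopy
equivalent to a linear $S^{l-1}$-bundle over $S^1$. By
Theorem~\ref{haefliger}(2) and Lemma~\ref{tube}, we may assume it is one,
without changing $W$.

Let $A\subset F$ be a fiber and $N'=\pi^{-1}(A)$. Then $M$ fibers over $S^1$
with fiber $N'$. The universal cover of $M$ is both $N'\times\R$ and
$N\times\R$, so $N'\to W$ is a homotopy equivalence. Write $M$ as a union of two
copies of $N'\times I$. Then $W$ is a simply connected relative $h$-cobordism
between them. Hence $W\cong N'\times I\times I$ is a tubular neighborhood of a
parallel copy of $N'$. In particular $S^n-N'\simeq F$.

By Theorem~\ref{main}(1), we may take $A$ to be the first factor of the join
$S^{2l-1}=A*B$, where $B=S^{l-1}$. Identify $S^{2l-1}-B$ with $A\times\R^l$. The
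normal line of $A$ in $F$ is spanned by a map $s\colon A\to S^{l-1}$, say of
degree $k$. Up to isotopy,
$$
N'=\{(x,z)\in A\times\R^l \mid z\perp s(x),\ |z|=1\}.
$$
Working in each fiber, we see that $S^n-N'$ has the homotopy type of the union
of $B$ and the lines $\{x\}\times\R s(x)$. This union is $B$ with a cylinder
$A\times[-1,1]$ attached by $(x,\pm1)\mapsto\pm s(x)$. Its universal cover has
$$
H_{l-1}\cong\Z[t,t^{-1}]\big/\bigl(k(t-(-1)^l)\bigr).
$$
The corresponding group for $F$ is $\Z$, so $k=\pm1$. After reflecting $\R^l$
if necessary, $s$ is homotopic to the identity. The homotopy gives an isotopy
from $N'$ to $V_2(\R^l)$.
\end{proof}

It remains to see that the listed hypersurfaces occur. Points, circles and
$V_2(\R^l)$ are singular leaves for the round metric. For a homotopy sphere of
dimension $2\le d<n/2$, a meridian sphere is a deformation retract of the
exterior and has codimension $d+1\ge3$. So the exterior is a disk bundle by
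Lemma~\ref{tube}, and~\cite{QT} applies. The assertion about (3) is
Theorem~\ref{linear}. This proves Corollary~\ref{list}.

\medskip
One question remains after Theorem~\ref{linear} and Proposition~\ref{thom}: if
one focal embedding of $F$ is a singular leaf, are all of them?

\begin{thebibliography}{99}

\bibitem{Adams1} J.~F. Adams, {\it Vector fields on spheres}, Ann. of Math.
{\bf 75} (1962), 603--632.

\bibitem{Adams2} J.~F. Adams, {\it On the groups $J(X)$, II}, Topology {\bf 3}
(1965), 137--171.

\bibitem{BL} W. Browder and J. Levine, {\it Fibering manifolds over a circle},
Comment. Math. Helv. {\bf 40} (1966), 153--160.

\bibitem{Dax} J.-P. Dax, {\it \'Etude homotopique des espaces de plongements},
Ann. Sci. \'Ecole Norm. Sup. {\bf 5} (1972), 303--377.

\bibitem{Fang} F. Fang, {\it Dual submanifolds in rational homology spheres},
Sci. China Math. {\bf 60} (2017), 1549--1560.

\bibitem{FKM} D. Ferus, H. Karcher and H.-F. M\"unzner, {\it Cliffordalgebren
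und neue isoparametrische Hyperfl\"achen}, Math. Z. {\bf 177} (1981), 479--502.

\bibitem{Ge1} J. Ge, {\it Isoparametric foliations, diffeomorphism groups and
exotic smooth structures}, Adv. Math. {\bf 302} (2016), 851--868.

\bibitem{Ge2} J. Ge, {\it Problems related to isoparametric theory},
arXiv:1910.12229.

\bibitem{GH} K. Grove and S. Halperin, {\it Dupin hypersurfaces, group actions
and the double mapping cylinder}, J. Differential Geom. {\bf 26} (1987),
429--459.

\bibitem{Haefliger1} A. Haefliger, {\it Plongements diff\'erentiables de
vari\'et\'es dans vari\'et\'es}, Comment. Math. Helv. {\bf 36} (1961), 47--82.

\bibitem{Haefliger2} A. Haefliger, {\it Plongements diff\'erentiables dans le
domaine stable}, Comment. Math. Helv. {\bf 37} (1962/63), 155--176.

\bibitem{KLR} M. Krannich, A. Lytchak and M. Radeschi, {\it Isoparametric
foliations and bounded geometry}, arXiv:2502.20191.

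\bibitem{Munzner} H.-F. M\"unzner, {\it Isoparametrische Hyperfl\"achen in
Sph\"aren, II}, Math. Ann. {\bf 256} (1981), 215--232.

\bibitem{QT} C. Qian and Z. Tang, {\it Isoparametric functions on exotic
spheres}, Adv. Math. {\bf 272} (2015), 611--629.

\bibitem{QTY} C. Qian, Z. Tang and W. Yan, {\it Topology and curvature of
isoparametric families in spheres}, arXiv:2103.15605.

\bibitem{Skopenkov} A. Skopenkov, {\it On the Haefliger-Hirsch-Wu invariants
for embeddings and immersions}, Comment. Math. Helv. {\bf 77} (2002), 78--124.

\bibitem{Smale} S. Smale, {\it On the structure of manifolds}, Amer. J. Math.
{\bf 84} (1962), 387--399.

\bibitem{Spivak} M. Spivak, {\it Spaces satisfying Poincar\'e duality},
Topology {\bf 6} (1967), 77--101.

\bibitem{Stolz} S. Stolz, {\it Multiplicities of Dupin hypersurfaces}, Invent.
Math. {\bf 138} (1999), 253--279.

\bibitem{Toda} H. Toda, {\it Composition methods in homotopy groups of
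spheres}, Ann. of Math. Studies 49, Princeton University Press, 1962.

\bibitem{Wang} Q.-M. Wang, {\it On the topology of Clifford isoparametric
hypersurfaces}, J. Differential Geom. {\bf 27} (1988), 55--66.

\end{thebibliography}
\end{document}
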